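\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\PP}[1]{\mathrm{P}\left(#1\right)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\textsf{Shapes of Service:}\\ \textsf{Unimodality and a Sharp Threshold for Hawkes Interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Hawkes cluster model of a customer-agent interaction, Daw and Yom-Tov showed that throughput has an inverted-U shape in the agent's concurrency, and that the optimized throughput has a U shape in the division of work. Both theorems concern only the limits at the ends of the domain. We determine when the shapes hold throughout. For concurrency, we characterize the slowdown functions under which the throughput is always unimodal. They include all convex functions, and the result covers multi-directional interactions. For the division of work, there is a sharp threshold $\rho_c\in[1/2,2/3)$ in the branching ratio $\rho$, the same for every differentiable, strictly convex slowdown. If $\rho\le\rho_c$, the optimized throughput is strictly convex for all response kernels. If $\rho>\rho_c$, there are smooth kernels for which it is not U-shaped. When the two sides' kernels differ only in scale, the U shape holds for every $\rho<1$, and we locate its minimum exactly. The proofs rest on a concavity threshold for the mean cluster duration and on a compound geometric representation of that duration.
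\end{abstract}

\section{Introduction}

A firm that serves its customers through conversations has two decisions to make. One is operational: how many customers should an agent handle at once? The other is a matter of design: how much of the work should fall to the customer? In a chat-based support center, an additional conversation fills the time that the agent would spend waiting for replies, but it also slows the agent in every other conversation. The balance between these effects depends on who does the work.

For either decision, the whole performance curve matters. If throughput rises and then falls with concurrency, a manager can find the best load by small adjustments. If the curve has several peaks, small adjustments can mislead. Likewise, it is useful to know whether there is a single worst division of work, with performance improving steadily on either side of it.

\subsection{Research Question and Context}

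\citet{DY} study these decisions in a model where the interaction is a two-sided Hawkes cluster and an agent with $\K$ customers is slowed by a factor $h(\K)$. Their two main managerial results are as follows. If $h$ is superlinear, the throughput tends to zero both as $\K\to0$ and as $\K\to\infty$ (their Theorem 3). If $h$ is strictly convex with $h'(0)=0$, the throughput at the best concurrency tends to infinity as either side's share of the work tends to zero (their Theorem 4). These limits are their definitions of an inverted U and a U. As they point out, the definitions also admit an M and a W. We ask whether those other shapes can occur.

\subsection{Organization and Summary of Contributions}

Section~\ref{sec:lit} reviews earlier work. The results come in two parts.

\textsf{\textbf{Part I (The Mean Duration as a Function of the Kernel):}} Section~\ref{sec:model} defines the model. Section~\ref{sec:cluster} shows that the cluster duration is compound geometric (Proposition~\ref{prop:geo}). It then shows that the mean duration is concave in the response time distribution exactly when the branching ratio is at most a constant $\rho_c\in[1/2,2/3)$ (Theorem~\ref{thm:concave}).

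\textsf{\textbf{Part II (The Full Shapes of System Performance):}} Section~\ref{sec:sync} characterizes the slowdowns for which an M cannot occur (Theorem~\ref{thm:iu}) and identifies the optimal concurrency (Proposition~\ref{prop:opt}). Section~\ref{sec:inter} contains our main result, Theorem~\ref{thm:main}: the optimized throughput is strictly convex when $\rho\le\rho_c$, and a W can occur at every $\rho>\rho_c$. For kernels of a common shape, such as exponentials, Theorem~\ref{thm:same} gives a strict U at every $\rho<1$, together with its minimum.

Section~\ref{sec:conc} discusses what remains open, including the exact value of $\rho_c$. The proofs are in the appendix.

\section{Background and Related Literature}\label{sec:lit}

\subsection{Hawkes Models of Concurrent Service}

Non-monotonic throughput under multitasking has been observed in emergency departments \citep{KC}, and superlinear slowdown in contact centers \citep{Goes}. \citet{Dco} fit a bivariate Hawkes cluster to contact center conversations, and \citet{DY} analyze a two-sided version of it. The latter paper bounds the throughput between two explicit functions, which differ by a factor of up to two, and uses the bounds to place the optimal concurrency in an interval (their Proposition 4). An appendix corollary there asserts uniqueness of the optimum by appeal to that proposition, whose proof gives uniqueness for the lower bound. The quad-directional model, in which a response also depends on who made the prompting contribution, is treated there by simulation. We take the model and the questions from that paper and work with the throughput itself.

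\subsection{The Duration of a Hawkes Cluster}

\citet{HO} represented the self-exciting process of \citet{Hawkes} as a branching process and derived an integral equation for the distribution of the cluster duration; see also \citet{MR}. \citet{Chen} bounds the duration by the sum of all response times. \citet{Daw} and \citet{DY} decompose the cluster through parking functions. Building on this, \citet{DG} recently computed the mean duration for a single exponential kernel. We know of no earlier result on the concavity of the mean duration in the kernel.

\subsection{Convexity and Positivity Tools}

Section~\ref{sec:sync} is elementary. It combines the convexity of a longest path in its edge lengths, familiar from project networks \citep{Fulkerson}, with standard facts on quasi-convex functions \citep{BV}. Convexity or concavity in the \emph{distribution} of the edge lengths is a different matter. In first-passage percolation, \citet{Kesten} disproved a conjecture of Hammersley and Welsh of this kind. Our Proposition~\ref{prop:geo} is in the spirit of the theorem of \citet{Kaluza} that log-convex sequences are renewal sequences, and our Lemma~\ref{lem:cone} uses the easy half of the bound of \citet{Nehari} on Hankel forms.

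\section{Defining the Interaction Model and the Shapes of Performance}\label{sec:model}

We begin Part I with the branching description of an interaction. Side 1 is the customer and Side 2 is the agent.

\begin{definition}[Service Tree]\label{def:tree}
A \emph{service tree} is a random finite rooted tree in which each edge $e$ has a side in $\{1,2\}$ and a baseline response time $X_e>0$, with $\E{\sum_eX_e}<\infty$. We require that, with positive probability, the tree is a single path from the root containing edges of both sides. For a vertex $v$, let $A_v$ and $B_v$ be the sums of $X_e$ over the Side 1 and Side 2 edges between the root and $v$. When the agent is slowed by a factor $y>0$, contribution $v$ occurs at time $A_v+yB_v$. The mean duration of the service is
\[
m(y)=\E{\max_v\,(A_v+yB_v)}.
\]
\end{definition}

No independence is assumed. In particular, Definition~\ref{def:tree} includes any subcritical quad-directional Hawkes cluster with four nonzero kernels and finite mean response times. The synchronicity parameter of \citet{DY} is $\eta=1/y$.

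Let $\mathcal P$ be the set of probability laws $F$ on $[0,\infty)$ with finite mean $\mu(F)$, and let $F^{(y)}$ be the law of $yX$ for $X\sim F$. For $\rho\in(0,1)$, take a Galton--Watson tree with Poisson$(\rho)$ offspring and independent edge lengths of law $F$. Let $\tau$ be the greatest distance from the root to a vertex, and put
\[
M_\rho(F)=\E{\tau}.
\]
If $F$ has density $f$, then $\tau$ is the duration of the Hawkes cluster with kernel $\rho f$ \citep{HO}.

\begin{definition}[Two-Sided Hawkes Model]\label{def:two}
Let $\rho,p\in(0,1)$, and let $F_1,F_2\in\mathcal P$ have densities $f_1,f_2$. In a Poisson$(\rho)$ Galton--Watson tree, each edge independently belongs to Side 1 with probability $p$ and to Side 2 otherwise, and a Side $s$ edge has an independent baseline response time of law $F_s$. The mean duration is
\begin{equation}\label{eq:m}
m(p,y)=M_\rho\big(pF_1+(1-p)F_2^{(y)}\big).
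\end{equation}
\end{definition}

This is the model of \citet{DY} with kernels $g_1=\rho pf_1$ and $g_2=\rho(1-p)f_2$. The customer's share $p$ is their $\rho_1/\rho$. As in their numerical example, we vary $p$ with $\rho$, $f_1$ and $f_2$ held fixed.

Given a slowdown function $h$, the \emph{throughput} at concurrency $\K>0$ is $\Theta(\K)=\K/m(h(\K))$. In the two-sided model we write $\Theta(p,\K)$, and the \emph{optimized throughput} is
\[
\Theta^*(p)=\sup_{\K>0}\Theta(p,\K).
\]

\begin{definition}[Global Shapes]
A function $\phi$ on an interval is \emph{quasi-concave} (or \emph{unimodal}) if $\phi(x_2)\ge\min\{\phi(x_1),\phi(x_3)\}$ whenever $x_1<x_2<x_3$. It is \emph{quasi-convex} if $-\phi$ is quasi-concave. It is a \emph{strict U} if it strictly decreases up to an interior point and strictly increases afterward.
\end{definition}

Several results use the following condition, which is implied by the hypotheses of Theorem 4 of \citet{DY}.

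\begin{assumption}[Convex Slowdown]\label{ass:h}
The function $h:[0,\infty)\to[0,\infty)$ is differentiable and strictly convex, with $h(0)=0$ and $h(1)=1$.
\end{assumption}

\section{Decomposing the Duration and Analyzing Its Mean}\label{sec:cluster}

By \eqref{eq:m}, changing the division of work moves the response time law along a line segment in $\mathcal P$. This section studies the curvature of $M_\rho$ along such segments.

\subsection{A Compound Geometric Decomposition of the Duration}

\begin{proposition}\label{prop:geo}
Let $F\in\mathcal P$ have a bounded density, and let $P$ be the law of $\tau$. There is a function $k\ge0$ on $[0,\infty)$ with $\int k=1-e^{-\rho}$ such that
\[
P=e^{-\rho}\delta_0+k*P.
\]
Hence $\tau$ is distributed as a sum of $G$ independent variables of density $k/(1-e^{-\rho})$, where $G$ is independent of them and $\PP{G=n}=e^{-\rho}(1-e^{-\rho})^n$ for $n\ge0$.
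\end{proposition}

For our purposes, the point is that $P$ has the convolution inverse $e^\rho(\delta_0-k)$, whose signs are known.

\subsection{A Threshold for Concavity of the Mean Duration}

Two effects compete in the second derivative of $M_\rho$. Parallel responses favor concavity, since only the slower of two branches affects the duration. Successive responses can favor convexity, since two delays together may make a branch the longest when neither does alone. The next theorem says when the first effect always prevails.

\begin{theorem}\label{thm:concave}
There is a constant $\rho_c$ with $1/2\le\rho_c<2/3$ such that $M_\rho$ is concave on $\mathcal P$ if and only if $\rho\le\rho_c$.
\end{theorem}

The proof has three steps. Proposition~\ref{prop:geo} and a Fourier estimate give concavity at $\rho=1/2$. An explicit perturbation of deterministic response times shows that concavity fails at $\rho=2/3$. Finally, adding very long response times embeds a cluster with any smaller branching ratio inside a given cluster, so concavity passes downward in $\rho$.

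\section{Unimodal Throughput from Convex Agent Slowdown}\label{sec:sync}

Part II turns to system performance, starting with concurrency. Unimodality for every service tree reduces to a test on $h$ alone.

\begin{theorem}\label{thm:iu}
For any function $h:(0,\infty)\to(0,\infty)$, the following are equivalent.
\begin{enumerate}[i)]
\item The throughput is unimodal in $\K$ for every service tree.
\item The throughput is unimodal in $\K$ for every two-sided Hawkes model with exponential kernels.
\item The function $\K/(c+h(\K))$ is unimodal for every $c>0$.
\end{enumerate}
Every convex $h$ satisfies these conditions.
\end{theorem}

To locate the peak, let $V(y)$ be the last contribution under slowdown $y$, with ties broken in favor of the largest $B_v$. Define
\[
\sA(y)=\E{A_{V(y)}},\qquad \sB(y)=\E{B_{V(y)}},\qquad r(y)=\frac{\sA(y)}{\sB(y)},\qquad d(\K)=\K h'(\K)-h(\K).
\]
Thus $r$ compares the two sides' baseline times along the path that ends the service.

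\begin{proposition}\label{prop:opt}
Under Assumption~\ref{ass:h}, for every service tree, $r$ is nonincreasing and $d$ is strictly increasing. The throughput strictly increases up to
\[
\K^\circ=\inf\{\K>0: d(\K)\ge r(h(\K))\}\in(0,\infty]
\]
and strictly decreases afterward. An optimal concurrency exists if and only if $d(\infty)>r(\infty)$, and it is then unique and equal to $\K^\circ$.
\end{proposition}

\begin{remark}[Superlinearity Is Not Necessary]
Since $(h(\K)/\K)'=d(\K)/\K^2$, a superlinear $h$ has $d(\infty)=\infty$. Proposition~\ref{prop:opt} also decides the asymptotically linear case. For example, $h(\K)=2\K^2/(1+\K)$ has an optimal concurrency exactly when $r(\infty)<2$. This $h$ is strictly convex with $h'(0)=0$, which is why we define $\Theta^*$ as a supremum.
\end{remark}

\section{A Sharp Threshold in the Dimension of Interdependence}\label{sec:inter}

We now vary the customer's share of the work in the two-sided model. The hypotheses of Theorem 4 of \citet{DY} force a true U shape up to the threshold of Theorem~\ref{thm:concave}, and no further.

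\begin{theorem}\label{thm:main}
Fix any $h$ satisfying Assumption~\ref{ass:h}.
\begin{enumerate}[i)]
\item If $\rho\le\rho_c$, then for all $f_1$ and $f_2$, the function $1/\Theta^*$ is concave and $\Theta^*$ is strictly convex on $(0,1)$. If also $h'(0)=0$, then $\Theta^*$ is a strict U.
\item If $\rho_c<\rho<1$, there are smooth, compactly supported densities $f_1,f_2$ and shares $p_-<p_0<p_+$ such that
\[
\Theta^*(p_0)>\max\{\Theta^*(p_-),\Theta^*(p_+)\}.
\]
If also $h'(0)=0$, then this $\Theta^*$ tends to infinity at both ends of $(0,1)$ and has a local minimum on each side of $p_0$.
\end{enumerate}
\end{theorem}

The mean number of contributions is $1/(1-\rho)$. So convexity is guaranteed when interactions average at most two contributions, and the U shape can fail when they average three or more. In the second case, a co-produced design can outperform both a more customer-driven design and a more agent-driven one.

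\subsection{Kernels of a Common Shape: Synchrony at the Bottom of the U}

The examples in part (ii) need response time laws of different shapes. If the laws differ only in scale, the U shape holds at every branching ratio.

\begin{theorem}\label{thm:same}
Let $\rho\in(0,1)$, let Assumption~\ref{ass:h} hold, and suppose that $F_1=F_2^{(c)}$ for some $c>0$. Let $\K_s=h^{-1}(c)$ be the concurrency at which the two sides have the same response time law. Then $\Theta^*$ is a strict U with minimum at
\[
p_s=1-\frac{h(\K_s)}{\K_sh'(\K_s)},\qquad\text{where}\qquad \Theta^*(p_s)=\frac{\K_s}{M_\rho(F_1)}.
\]
Moreover, $\K^\circ(p)-\K_s$ has the sign of $p-p_s$.
\end{theorem}

Thus the worst division of work is exactly the one whose optimal concurrency synchronizes the customer and the agent. The condition $h'(0)=0$ is not needed.

\subsection{Illustrative Case: Exponential Kernels and Polynomial Slowdown}

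Let $f_s(t)=\beta_se^{-\beta_st}$ for $s\in\{1,2\}$, and let $h(\K)=\K^\sigma$ with $\sigma>1$. Theorem~\ref{thm:same} gives $p_s=1-1/\sigma$, whatever the values of $\rho$, $\beta_1$ and $\beta_2$. The minimum is
\[
\Theta^*(p_s)=\beta_1^{1-1/\sigma}\beta_2^{1/\sigma}\Big/\int_0^\rho\frac{e^{-u}-e^{-\rho}}{\rho e^{-\rho}-ue^{-u}}\dd u,
\]
because the integral is the mean duration for the kernel $\rho e^{-t}$ \citep[Corollary 1]{DG}. Figure 4 of \citet{DY} plots a lower bound on the throughput for $\rho=0.9$ and $\sigma=2.05$, and its nadir is reported at the even split $\rho_1=0.45$. The nadir of the true optimized throughput is at $\rho_1=0.9(1-1/2.05)\approx0.461$. The even split is the worst design only when $\sigma=2$.

\section{Discussion and Conclusion}\label{sec:conc}

The two asymptotic shapes found by \citet{DY} differ in how robust they are. The inverted U in concurrency follows from convex slowdown for any service tree. The U in interdependence depends on the branching ratio and on the response time laws.

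\textbf{The value of the threshold:} We have not determined $\rho_c$ beyond $1/2\le\rho_c<2/3$. The counterexample at $2/3$ perturbs deterministic response times, and we do not know whether concavity first fails there.

\textbf{The size of the failure:} The construction for Theorem~\ref{thm:main}(ii) uses sharply peaked kernels, and its interior bump may be very small. It remains open how large the bump can be, and whether it can occur for decreasing kernels.

\textbf{Richer interactions:} Section~\ref{sec:sync} covers the quad-directional model, but Section~\ref{sec:inter} uses the independence of the sides across edges. All of our results assume that the service ends at its last contribution.

\appendix

\section{Proofs for the Cluster Duration}

Functions and sequences are extended by zero to negative arguments. Unmarked integrals are over $[0,\infty)$, and $\|\cdot\|$ is the $L^2$ norm. We use two standard facts. First, the number $N$ of vertices in the Poisson$(\rho)$ tree has the Borel law
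\[
\PP{N=n}=\frac{(\rho n)^{n-1}e^{-\rho n}}{n!}\le\rho^{-1}(\rho e^{1-\rho})^n,\qquad \E{N-1}=\frac{\rho}{1-\rho},
\]
and the law of the tree given $N$ does not depend on $\rho$. Second, $q(x)=\PP{\tau\le x}$ satisfies the equation of \citet{HO},
\begin{equation}\label{eq:HO}
\log q(x)=-\rho+\rho\int_{[0,x]}q(x-s)\,F(\mathrm{d}s),\qquad x\ge0.
\end{equation}
Indeed, the number of children of the root whose subtrees end after time $x$ is Poisson, with mean equal to minus the right side.

\begin{lemma}\label{lem:basic}
Let $F,G\in\mathcal P$.
\begin{enumerate}[a)]
\item $\rho e^{-2\rho}\mu(F)\le M_\rho(F)\le\frac{\rho}{1-\rho}\mu(F)$.
\item $|M_\rho(F)-M_\rho(G)|\le\frac{\rho}{1-\rho}W_1(F,G)$, where $W_1$ is the Wasserstein distance.
\item $M_\rho(F)$ is continuous in $\rho\in(0,1)$.
\item Suppose that the edges carry independent marks of law $(1-t)\nu_0+t\nu_1$, each mark including a length $X_e$ with finite mean under $\nu_0$ and $\nu_1$. If $Z$ is a function of the marked tree with $|Z|\le C\sum_eX_e$, then $\E{Z}$ extends analytically in $t$ to a neighborhood of $[0,1]$.
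\end{enumerate}
\end{lemma}

\begin{proof}
For (a), restrict to $N=2$ for the lower bound, and bound $\tau$ by the sum of all edge lengths for the upper bound. For (b), couple the lengths edge by edge. For (c), condition on $N$ and use dominated convergence. For (d), $\E{Z\mid N=n+1}$ is a polynomial in $t$, with modulus at most $C'n(|t|+|1-t|)^n$ for complex $t$. Since $N$ has a geometric tail, the sum over $n$ converges uniformly near $[0,1]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:geo}}

Put $g=\rho f$, $q_0=e^{-\rho}$ and $\lambda=g*P$. The function $\lambda$ is bounded and nonnegative. By \eqref{eq:HO},
\begin{equation}\label{eq:ell}
\ell(x):=\log\frac{q(x)}{q_0}=\int_0^x\lambda(s)\dd s\in[0,\rho].
\end{equation}
Hence $P$ consists of an atom $q_0$ at zero and the density $q'=q\lambda$.

Let $k$ be the locally bounded solution of the Volterra equation $q_0k+k*q'=q'$. This equation says that $k*P=P-q_0\delta_0$. Convolving with $g$ gives $\lambda=q_0g+k*\lambda$. Substituting this into the first term of $q_0k=q\lambda-k*(q\lambda)$ yields
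\[
q_0k(x)=q_0q(x)g(x)+\int_0^xk(s)\big[q(x)-q(x-s)\big]\lambda(x-s)\dd s.
\]
Since $q$ is nondecreasing, this is a Volterra equation whose forcing term and kernel are bounded and nonnegative. Its unique locally bounded solution is its Neumann series, so $k\ge0$. Taking total masses in $P=q_0\delta_0+k*P$ gives $\int k=1-q_0$. Iterating gives $P=q_0\sum_{n\ge0}k^{*n}$. \qed

\subsection{Two Supporting Lemmas}

We keep the notation of the preceding proof. Define
\[
(T\xi)(x)=\int g(s)\xi(x+s)\dd s,\qquad \psi=\sum_{n\ge0}(qT)^nq,\qquad w=1+T\psi,
\]
where $qT$ means $T$ followed by multiplication by $q$. The operator $T$ is the adjoint of convolution with $g$, and $\psi=qw$. The $n$th term of the series is nonnegative, nondecreasing, at most $\rho^n$, and Lipschitz with constant at most $(n+1)\rho^n\sup g$. Thus $\psi$ and $w$ are bounded, nondecreasing and Lipschitz. Letting $x\to\infty$ in $\psi=q(1+T\psi)$ gives $\psi(\infty)=w(\infty)=1/(1-\rho)$.

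\begin{lemma}\label{lem:psi}
We have $\psi\ge1/(1-\ell)$, $\psi(0)=1$ and $w(0)=1/q_0$.
\end{lemma}

\begin{proof}
For $x,s,t\ge0$ we have $(x\vee s)+t\ge x\vee(s+t)$, with equality if $x=0$. Since $\psi$ is nondecreasing and $\lambda=g*P$,
\[
\int w(x\vee s)\,P(\mathrm{d}s)\ge1+\int\psi(x\vee s)\lambda(s)\dd s.
\]
The left side is $\psi(x)+\int_x^\infty wq'$. The right side is $1+\psi(x)\ell(x)+\int_x^\infty\psi\lambda$. The two integrals agree because $wq'=wq\lambda=\psi\lambda$. Hence $\psi(x)(1-\ell(x))\ge1$, with equality at $x=0$.
\end{proof}

Let $J=(\delta_0-k)/q_0$, so that $J*P=\delta_0$ and $J$ has total signed mass one. For $\xi\in L^1$ and $b,c\in L^1\cap L^2$, put
\[
H_\xi(b,c)=\int\xi\cdot(J*b*c),\qquad \mathcal C=\{\xi\in L^1:\ \xi\ge0\text{ and }\xi\ge k*\xi\text{ a.e.}\}.
\]

\begin{lemma}\label{lem:cone}
If $\xi\in\mathcal C$, then $|H_\xi(b,c)|\le\|b\|\,\|c\|\int\xi$. The functions $\chi=\psi'-q_0w'$ and $w'$ belong to $\mathcal C$, and
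\[
\int\chi=\frac{1-q_0}{1-\rho},\qquad\int w'=\frac1{1-\rho}-\frac1{q_0}.
\]
\end{lemma}

\begin{proof}
For $\xi\in\mathcal C$, the function $J*\xi$ is nonnegative with integral $\int\xi$. Its Fourier transform therefore satisfies $|\hat J\hat\xi|\le\int\xi$. By Fourier inversion, Cauchy--Schwarz and Plancherel's identity,
\[
|H_\xi(b,c)|=\frac1{2\pi}\left|\int_{\mathbb R}\overline{\hat\xi}\,\hat J\,\hat b\,\hat c\right|\le\|b\|\,\|c\|\int\xi .
\]

The set $\mathcal C$ is a closed convex cone in $L^1$. It contains $q'$, since $q'-k*q'=q_0k$. It is preserved by multiplication by a bounded, nonnegative, nondecreasing $\omega$, since $k*(\omega\xi)\le\omega\,(k*\xi)\le\omega\xi$. It is also preserved by $T$, since
\[
(k*T\xi)(x)=\int g(s)\int_0^xk(t)\xi(x+s-t)\dd t\dd s\le\int g(s)(k*\xi)(x+s)\dd s\le(T\xi)(x).
\]
Differentiating gives $w'=T\psi'$ and $\psi'=wq'+qT\psi'$. Since $\psi'\in L^1$ and $qT$ has norm at most $\rho$ on $L^1$, we obtain $\psi'=\sum_{n\ge0}(qT)^n(wq')\in\mathcal C$. Hence $w'\in\mathcal C$ and $\chi=wq'+(q-q_0)w'\in\mathcal C$. The two integrals follow from the values of $\psi$ and $w$ at $0$ and $\infty$.
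\end{proof}

\subsection{Proof of Theorem~\ref{thm:concave}}

Let $\mathcal R$ be the set of $\rho\in(0,1)$ for which $M_\rho$ is concave. By Lemma~\ref{lem:basic}(c), it is closed in $(0,1)$. It suffices to show that $1/2\in\mathcal R$, that $2/3\notin\mathcal R$, and that $\rho\in\mathcal R$ implies $(0,\rho)\subset\mathcal R$.

In Steps 1 and 2, dots denote derivatives in $\theta$ along a segment $F_\theta=(1-\theta)G_0+\theta G_1$ of laws supported in some $[0,R]$. The probability $\PP{\tau>x\mid N=n+1}$ is a polynomial in $\theta$ whose $j$th derivative is bounded by $(2n)^j\mathbf 1\{x<nR\}$. Since $N$ has all moments, $\dot q$ and $\ddot q$ are bounded and integrable. The same bound justifies differentiating \eqref{eq:HO} and $M=\int(1-q)$ twice under the integral, where $M=M_\rho(F_\theta)$.

\paragraph{Step 1: concavity at $\rho=1/2$.}
By Lemma~\ref{lem:basic}(b), we may assume that $G_0$ and $G_1$ have bounded, compactly supported densities. Fix $\theta$, and let $q,P,\psi,w,J$ belong to $F_\theta$. Put
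\[
\gamma=\dot g,\qquad D(x)=\int_0^x\gamma(s)\dd s,\qquad a=\dot q/q.
\]
Since $\int\gamma=0$, the function $D$ has compact support. Also $\gamma*q=D*P$. Differentiating \eqref{eq:HO} once and twice gives
\begin{equation}\label{eq:diff}
a=D*P+g*(qa),\qquad \ddot q/q-g*\ddot q=a^2+2\gamma*(qa).
\end{equation}
Multiply the second equation by $\psi$ and integrate. The left side becomes $\int(w-T\psi)\ddot q=\int\ddot q=-\ddot M$. On the right, $\gamma*(qa)$ is the derivative of $D*(qa)$, which vanishes at $0$ and $\infty$. Integrating by parts gives
\[
\ddot M=2\int\psi'\cdot\big(D*(qa)\big)-\int\psi a^2 .
\]
The first equation in \eqref{eq:diff} gives $D=J*(a-g*(qa))$. Using $T\psi'=w'$ and $\psi'=\chi+q_0w'$,
\[
\int\psi'\cdot\big(D*(qa)\big)=H_{\psi'}(a,qa)-H_{w'}(qa,qa)=H_\chi(a,qa)-H_{w'}\big((q-q_0)a,qa\big).
\]

Now set $\rho=1/2$, and write $q=q_0(1+\zeta)$ with $\zeta=e^\ell-1$. Lemmas~\ref{lem:psi} and~\ref{lem:cone} give
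\[
\ddot M\le2\alpha\|a\|\,\|(1+\zeta)a\|+2\beta\|\zeta a\|\,\|(1+\zeta)a\|-\int\frac{a^2}{1-\ell},
\]
where $\alpha=2q_0(1-q_0)<0.47731$ and $\beta=2q_0^2-q_0<0.12923$. Apply $2xy\le sx^2+y^2/s$ to the two products, with $s=6/5$ and $s=9/2$ respectively. We have
\[
\alpha\left(\tfrac65+\tfrac56(1+\zeta)^2\right)+\beta\left(\tfrac92\zeta^2+\tfrac29(1+\zeta)^2\right)\le\Phi:=1+0.853\,\zeta+1.01\,\zeta^2 ,
\]
so $\ddot M\le\int\big(\Phi-(1-\ell)^{-1}\big)a^2$. By \eqref{eq:ell}, it remains to show that $(1-\ell)\Phi\le1$ for $\ell\in[0,1/2]$.

Write $\Phi=\sum_{n\ge0}c_n\ell^n$, where $c_0=1$ and $c_n=(0.853+1.01(2^n-2))/n!$ for $n\ge1$. These coefficients decrease from $n=2$ onward. Dropping the negative terms of degree above five in $(1-\ell)\Phi=1+\sum_{n\ge1}(c_n-c_{n-1})\ell^n$ gives
\[
(1-\ell)\Phi\le1-\ell\,Q(\ell),\qquad Q(\ell)=0.147-0.5835\,\ell+0.284\,\ell^2+0.527\,\ell^3+0.365\,\ell^4 .
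\]
The polynomial $Q$ is convex on $[0,1/2]$, with $Q(0.4)=0.002112$ and $Q'(0.4)=-0.0099$. Its tangent at $0.4$ is positive on $[0,1/2]$, and so is $Q$. Thus $\ddot M\le0$.

\paragraph{Step 2: failure at $\rho=2/3$.}
Let $\rho=2/3$ and
\[
\rho F_\theta=\rho\delta_1+\theta\gamma,\qquad\gamma=20\delta_0-26\delta_1+5\delta_2+\delta_4,\qquad0\le\theta\le\rho/26.
\]
This is a segment of probability laws on the integers, with a rescaled parameter. At $\theta=0$, put $q_n=q(n)$, $u_n=1-q_n$, $a_n=\dot q_n/q_n$ and $z_n=\ddot q_n/q_n$. Equation~\eqref{eq:HO} and its derivatives give, for $n\ge0$,
\begin{align*}
q_n&=e^{-\rho(1-q_{n-1})},\\
a_n&=(\gamma*q)_n+\rho q_{n-1}a_{n-1},\\
z_n&=a_n^2+2\big(\gamma*(qa)\big)_n+\rho q_{n-1}z_{n-1}.
\end{align*}
Sum the last equation over $n$. Since $\gamma$ has mass zero and $\ddot M=-\sum_nq_nz_n$, we obtain
\[
(1-\rho)\ddot M=\sum_{n\ge0}\big(u_nz_n-a_n^2\big).
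\]
Table~\ref{tab} lists the first fifteen terms. Its last column sums to $0.258$, so the true partial sum exceeds $0.24$.

\begin{table}[ht]
\centering
\caption{The recursions of Step 2. Each entry is within one unit in its last displayed digit. To reproduce the entries, carry at least eight decimals.}\label{tab}
\medskip
\begin{tabular}{rrrrr}
\toprule
$n$&$u_n$&$a_n$&$z_n$&$u_nz_n-a_n^2$\\
\midrule
0&0.486583&10.2683&316.317&48.475\\
1&0.277031&4.6252&$-10.726$&$-24.364$\\
2&0.168636&2.6264&$-32.093$&$-12.310$\\
3&0.106335&1.3284&$-48.642$&$-6.937$\\
4&0.068435&0.8576&$-25.637$&$-2.490$\\
5&0.044598&0.6113&$-15.174$&$-1.050$\\
6&0.029295&0.4522&$-9.914$&$-0.495$\\
7&0.019340&0.3382&$-7.648$&$-0.262$\\
8&0.012811&0.2528&$-6.210$&$-0.143$\\
9&0.008504&0.1881&$-5.086$&$-0.079$\\
10&0.005653&0.1390&$-4.137$&$-0.043$\\
11&0.003762&0.1020&$-3.325$&$-0.023$\\
12&0.002505&0.0744&$-2.639$&$-0.012$\\
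13&0.001668&0.0539&$-2.069$&$-0.006$\\
14&0.001112&0.0389&$-1.603$&$-0.003$\\
\bottomrule
\end{tabular}
\end{table}

We bound the remaining terms using $u_n\le\rho u_{n-1}$. For $n\ge4$,
\[
(\gamma*q)_n=26u_{n-1}-(20u_n+5u_{n-2}+u_{n-4}).
\]
At $n=14$, this is a difference of two positive numbers, each below $0.044$. Hence $|(\gamma*q)_{14+j}|\le0.044\rho^j$, and induction gives
\[
|a_{14+j}|\le(0.04+0.044j)\rho^j\le0.06,\qquad j\ge0.
\]
Therefore $\sum_{n\ge15}a_n^2\le0.06\,(0.04\cdot2+0.044\cdot6)<0.021$. Next, $|a_n|\le0.11$ for $n\ge11$, and $\gamma$ has total variation $52$. So $|z_n|\le11.45+\rho|z_{n-1}|$ for $n\ge15$, which gives $|z_n|\le35$ for those $n$. Finally, $\sum_{n\ge15}u_n\le2u_{14}<0.0023$. Altogether,
\[
(1-\rho)\ddot M>0.24-35\cdot0.0023-0.021>0.13.
\]
Thus $M_{2/3}$ is not concave.

\paragraph{Step 3: concavity passes to smaller branching ratios.}
Let $\rho\in\mathcal R$ and $0<\rho'<\rho$, and put $s=\rho'e^{-\rho'}/(\rho e^{-\rho})\in(0,1)$. Let $U$ be the uniform law on $[1,2]$, and let $F\in\mathcal P$. In the Poisson$(\rho)$ tree, independently make each edge \emph{short} with probability $s$, with a length drawn from $F$. Otherwise make it \emph{long}, with length $LY_e$ for $Y_e\sim U$. Vertex $v$ then occurs at time $LY_v+S_v$, where $Y_v$ sums the $Y_e$ and $S_v$ sums the short lengths on its path. Let $Y^*=\max_vY_v$.

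Almost surely, two vertices have the same $Y_v$ only if their paths contain the same long edges. So the maximizers of $Y_v$ are a single vertex $V$ together with all its descendants, and there is no long edge below $V$. Let $\tau_V$ be the duration of the subtree rooted at $V$. As $L\to\infty$, we have $\tau-LY^*\to S_V+\tau_V$. This difference lies between zero and the sum of all short lengths, so the expectations converge too. The vertex $V$ does not depend on the short lengths. Hence $\E{S_V}=C\mu(F)$, with $C<\infty$ independent of $F$.

We next identify the subtree at $V$. Label the vertices by their Ulam--Harris addresses. For an address $v$, the event $\{V=v\}$ is the intersection of two events. The first is that $v$ is present and is the unique maximizer of $Y$ once its strict descendants are deleted. The second is that there is no long edge below $v$. The first event does not depend on the subtree below $v$. Therefore the subtree at $V$ is a Poisson$(\rho)$ tree conditioned to have only short edges.

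Under this conditioning, a plane tree with $n$ edges and offspring counts $\kappa_v$ has probability proportional to
\[
\frac{e^{-\rho(n+1)}(s\rho)^n}{\prod_v\kappa_v!}=e^{\rho'-\rho}\,\frac{e^{-\rho'(n+1)}(\rho')^n}{\prod_v\kappa_v!}.
\]
So the subtree is a Poisson$(\rho')$ tree, and $\E{\tau_V}=M_{\rho'}(F)$. We conclude that
\[
M_{\rho'}(F)=\lim_{L\to\infty}\Big[M_\rho\big(sF+(1-s)U^{(L)}\big)-L\,\E{Y^*}\Big]-C\mu(F).
\]
The right side is a pointwise limit of concave functions of $F$, minus a linear one. Hence $\rho'\in\mathcal R$. \qed

\section{Proofs for the Shapes of System Performance}

\subsection{Proof of Theorem~\ref{thm:iu}}

Clearly (i) implies (ii). Assume (ii), and take $p=1/2$ and exponential laws $F_1,F_2$ with means $c$ and $1$. By Lemma~\ref{lem:basic}(a), $\rho\,\Theta(\K)/2\to\K/(c+h(\K))$ as $\rho\to0$. Pointwise limits preserve unimodality, so (iii) holds.

Assume (iii). Then $(a+bh(\K))/\K$ is quasi-convex for all $a,b>0$, and by taking limits for all $a,b\ge0$. For any random choice $V$ of a vertex, $m(y)\ge\E{A_V}+y\E{B_V}$, with equality for $V=V(y)$. Thus
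\[
\frac1{\Theta(\K)}=\sup_V\frac{\E{A_V}+\E{B_V}h(\K)}{\K}.
\]
A supremum of quasi-convex functions is quasi-convex, so (i) holds.

Finally, if $h$ is convex, then $\{\K:c+h(\K)\le t\K\}$ is an interval for every $t$. This gives (iii). \qed

\subsection{Proof of Proposition~\ref{prop:opt}}

For each realization, $y\mapsto\max_v(A_v+yB_v)$ is convex and piecewise linear. Its right tangent at $y$ has slope $B_{V(y)}$, which is nondecreasing in $y$, and intercept $A_{V(y)}$, which is nonincreasing. Both are positive when the tree is a single path containing both sides. Hence $r$ is positive and nonincreasing. By dominated convergence, $m(y)=\sA(y)+y\sB(y)$ has right derivative $\sB(y)$.

Under Assumption~\ref{ass:h}, the function $h$ increases strictly to infinity, and $d(0+)=0$. For $\K<\K'$,
\[
d(\K')-d(\K)=\K\big[h'(\K')-h'(\K)\big]+\big[(\K'-\K)h'(\K')-h(\K')+h(\K)\big]>0.
\]
The continuous function $\Theta$ has right derivative
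\begin{equation}\label{eq:foc}
\frac{m(h(\K))-\K h'(\K)\,\sB(h(\K))}{m(h(\K))^2}=\frac{\sB(h(\K))}{m(h(\K))^2}\,\big[r(h(\K))-d(\K)\big].
\end{equation}
The bracket is strictly decreasing, is positive near zero, and tends to $r(\infty)-d(\infty)$. All the claims follow. \qed

\medskip
We record four consequences for the two-sided model under Assumption~\ref{ass:h}.

\begin{enumerate}[(F1)]
\item Since $F_1$ and $F_2$ have densities, the last contribution is almost surely unique for each $y>0$. So $m$ is differentiable in $y$, and \eqref{eq:foc} is a two-sided derivative.
\item Let $z=\lim_{\K\to\infty}h(\K)/\K\in(1,\infty]$. By scaling and Lemma~\ref{lem:basic}(b),
\[
\Theta(p,\infty):=\lim_{\K\to\infty}\Theta(p,\K)=\frac1{z\,M_\rho(p\delta_0+(1-p)F_2)}.
\]
With this convention, $\Theta^*(p)=\Theta(p,\K^\circ(p))$ in all cases, and this value is finite.
\item If $\K^\circ(p)=\infty$ for some $p$, then $z<\infty$. In that case $\Theta(\cdot,\infty)$ is strictly increasing. Indeed, under the monotone coupling of the sides, raising $p$ replaces positive lengths by zero, and this strictly lowers the mean duration on $\{N=2\}$.
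\item If $h'(0)=0$, then $\Theta^*(p)\to\infty$ at both ends of $(0,1)$. This is Theorem 4 of \citet{DY}. To see it directly, use Lemma~\ref{lem:basic}(a) to write
\[
\Theta^*(p)\ge\frac{1-\rho}{\rho}\cdot\frac{\K}{p\mu(F_1)+(1-p)\mu(F_2)h(\K)}.
\]
Then let $p\to1$ followed by $\K\to\infty$, or $p\to0$ followed by $\K\to0$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (i).}
By \eqref{eq:m} and Theorem~\ref{thm:concave}, $m(p,y)$ is concave in $p$. So
\[
S(p):=\frac1{\Theta^*(p)}=\inf_{\K>0}\frac{m(p,h(\K))}{\K}
\]
is concave, and it is positive by (F2). The reciprocal of a positive concave function is strictly convex unless that function is constant on some interval.

Suppose that $S$ is constant on an open interval $I$. Fix $p_1\in I$ and put $\K=\K^\circ(p_1)$. If $\K=\infty$, then (F3) gives $\Theta^*(p)\ge\Theta(p,\infty)>\Theta^*(p_1)$ for $p>p_1$, a contradiction. So $\K$ is finite; put $y=h(\K)$.

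On $I$, the concave function $m(\cdot,y)/\K$ is at least the constant $S$, with equality at the interior point $p_1$. It therefore equals $S$ throughout $I$, so $\K$ is optimal for every $p\in I$. By (F1),
\[
m(p,y)=\K h'(\K)\,\sB(p,y),\qquad p\in I,
\]
where $\sB(p,y)$ is $\sB(y)$ at share $p$. By Lemma~\ref{lem:basic}(d), both sides are analytic near $[0,1]$, so the identity also holds at $p=1$. There the left side is $M_\rho(F_1)>0$ and the right side is zero. This contradiction proves strict convexity. The last claim of (i) follows from (F4).

\paragraph{Part (ii).}
We first construct finitely supported laws, for which \eqref{eq:m} still defines $m$ and $\Theta^*$. We then smooth them.

\emph{Step 1: a segment with an interior minimum.} Since $M_\rho$ is continuous and not concave, there are $G_0,G_1\in\mathcal P$ with
\[
M_\rho\big(\tfrac12G_0+\tfrac12G_1\big)<\tfrac12M_\rho(G_0)+\tfrac12M_\rho(G_1).
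\]
By Lemma~\ref{lem:basic}(b), we may take both to be finitely supported in $(0,\infty)$.

For finitely supported laws $G$ and $\Gamma$, we claim that
\begin{equation}\label{eq:rare}
\lim_{L\to\infty}M_\rho\big((1-L^{-1})G+L^{-1}\Gamma^{(L)}\big)=M_\rho(G)+\frac{\rho}{1-\rho}\mu(\Gamma).
\end{equation}
Fix a tree with $n$ edges. With probability tending to one, no edge is drawn from $\Gamma^{(L)}$. Exactly one is with probability $n/L+O(L^{-2})$, and the conditional mean duration is then $L\mu(\Gamma)+O(1)$. The remaining cases contribute $O(1/L)$. The mean duration given the tree is at most $n(\mu(G)+\mu(\Gamma))$, so dominated convergence proves \eqref{eq:rare}.

Choose $b_0,b_1>0$ so that $M_\rho(G_i)+\rho b_i/(1-\rho)$ is the same for $i=0,1$. Replace each $G_i$ by $(1-L^{-1})G_i+L^{-1}\delta_{Lb_i}$. For the new laws, write $G_t=(1-t)G_0+tG_1$ and $\varphi(t)=M_\rho(G_t)$. By \eqref{eq:rare}, we can fix $L$ so large that $\varphi(1/2)<\min\{\varphi(0),\varphi(1)\}$. The function $\varphi$ is analytic and nonconstant, so it has a strict local minimum at some $t_0\in(0,1)$.

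\emph{Step 2: holding the optimal concurrency at one.} Strict convexity gives $h'(1)>1$, so $p_0:=1-1/h'(1)$ lies in $(0,1)$. For small $\varepsilon\ge0$, set
\[
F_1=G_{t_0+\varepsilon(1-p_0)},\qquad F_2=G_{t_0-\varepsilon p_0},\qquad\text{so that}\qquad m(p,1)=\varphi\big(t_0+\varepsilon(p-p_0)\big).
\]
Consider the vertices that maximize $A_v+B_v$. Let $\sB^-$ and $\sB^+$ be the expected smallest and largest values of $B_v$ among them. These depend continuously on $(\varepsilon,p)$, by dominated convergence, since the edge marks range over a fixed finite set. We claim that, near $(\varepsilon,p)=(0,p_0)$,
\begin{equation}\label{eq:kink}
\sB^-<\frac{m(p,1)}{h'(1)}<\sB^+.
\end{equation}

By continuity, it suffices to check this at $(0,p_0)$. There the sides are independent of the tree and its lengths. Let $V$ be the lexicographically first maximizer, a choice that ignores the sides. Then $\E{B_V}=(1-p_0)m(p_0,1)=m(p_0,1)/h'(1)$. With positive probability, the tree consists of the root and two children with equal response times. Given this, each of the two assignments of opposite sides has positive probability. Hence $\sB^-<\E{B_V}<\sB^+$, which proves \eqref{eq:kink}.

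Evaluating the duration at the two extreme maximizers gives $m(p,y)\ge m(p,1)+(y-1)\sB^\pm$ for all $y>0$ and both signs. By \eqref{eq:kink} and the convexity of $h$,
\[
m(p,h(\K))\ge m(p,1)\left(1+\frac{h(\K)-1}{h'(1)}\right)\ge\K\,m(p,1).
\]
So $\K=1$ is optimal. Fix a small $\varepsilon>0$. For all $p$ near $p_0$, we now have
\[
\Theta^*(p)=1/\varphi\big(t_0+\varepsilon(p-p_0)\big).
\]
This has a strict local maximum at $p_0$, which supplies $p_-$ and $p_+$.

\emph{Step 3: smoothing.} Multiply every response time by an independent variable with a smooth density supported in $[1,1+\delta]$. Since all the atoms are positive, the new laws have smooth, compactly supported densities. Every duration changes by a factor in $[1,1+\delta]$, so $\Theta^*$ changes by a factor in $[(1+\delta)^{-1},1]$. For small $\delta$, the strict inequality among $p_-,p_0,p_+$ persists.

Finally, $\Theta^*$ is a supremum of continuous functions, so it is lower semicontinuous. If $h'(0)=0$, then by (F4) it attains a minimum on each of $(0,p_0]$ and $[p_0,1)$. Neither minimum is at $p_0$. \qed

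\subsection{Proof of Theorem~\ref{thm:same}}

Give each edge independent variables $Z_e\sim F_2$ and $U_e$ uniform on $[0,1]$. Let its response time under slowdown $y$ be $cZ_e$ if $U_e\le p$, and $yZ_e$ otherwise. This coupling shows that $m(p,y)$ is strictly decreasing in $p$ if $y>c$, strictly increasing if $y<c$, and equal to $M_\rho(F_1)$ if $y=c$. Strictness comes from the event $\{N=2\}$.

At $y=c$, the last contribution is almost surely unique and does not depend on the sides. Hence $\sA(c)=pM_\rho(F_1)$ and $c\,\sB(c)=(1-p)M_\rho(F_1)$. The bracket in \eqref{eq:foc} at $\K_s$ is therefore
\[
r(c)-d(\K_s)=\frac{c}{1-p}-\K_sh'(\K_s),
\]
which has the sign of $p-p_s$. Note that $p_s\in(0,1)$, because $d(\K_s)>0$. By (F1) and Proposition~\ref{prop:opt}, $\K^\circ(p)-\K_s$ also has the sign of $p-p_s$. In particular, $\Theta^*(p_s)=\K_s/M_\rho(F_1)$.

Suppose that $p_s<p<p'$ or that $p'<p<p_s$. The monotonicity above, or (F3) if $\K^\circ(p)=\infty$, gives
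\[
\Theta^*(p')\ge\Theta\big(p',\K^\circ(p)\big)>\Theta\big(p,\K^\circ(p)\big)=\Theta^*(p)>\Theta(p,\K_s)=\Theta^*(p_s).
\]
Hence $\Theta^*$ is a strict U with minimum at $p_s$. \qed

\end{document}
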